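\documentclass[aps,pre,preprint,tightenlines,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Amplitude death or stable phaselocking: a dichotomy for rings of delay
coupled limit cycle oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring of $N$ identical Stuart-Landau oscillators with delayed
nearest neighbor coupling. We prove that the plane wave of largest amplitude is
stable for every $N$, coupling strength, natural frequency and delay. One
explicit function of these parameters therefore decides between two
alternatives. Where it is negative, the amplitude death state is stable. Where
it is positive, it is the squared amplitude of a stable phaselocked pattern. For
the in-phase and anti-phase branches with positive coupling gain we also find the
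exact stability boundary, which is the same for all even $N$. For arbitrary wave
numbers we show that a condition known from large delay asymptotics guarantees
stability at every delay and ring size, and we determine which wave numbers a
delay can stabilize on an infinite chain. No approximation of weak coupling,
small amplitude, or small or large delay is made in the dichotomy.
\end{abstract}

\pacs{05.45.Xt, 02.30.Ks}
\maketitle

\section{Introduction}
\label{SEC:intro}

Lasers, electronic circuits and biological clocks exchange signals at finite
speed, and the resulting delays help to select their collective behavior.
Coupled limit cycle oscillators are the simplest models of this selection. When
only the phases are kept, Earl and Strogatz \cite{ES} showed that the stability of
synchrony on a regular network is decided by one sign, whatever the delay.
Amplitude variations make the problem harder. They allow the coupling to stop the
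oscillations altogether \cite{AEK}, even for identical oscillators if there is a
delay \cite{RSJ}, and they bring instabilities that phase models lack \cite{DHuys}.

Dodla, Sen and Johnston \cite{DSJ} studied both effects on a ring. They found
that the death islands are the same for all even $N$ and shrink as $N$ grows
through odd values. They also derived the characteristic equation of the plane
waves, which they solved analytically without delay and numerically in selected
cases with delay. The linear theory of the death state has since been extended to
general networks \cite{ZZZ,HS}.

Analytic knowledge of the oscillating states is more limited. For two
oscillators there are results near the Hopf bifurcations of the origin
\cite{SWY}, at weak coupling \cite{BRW}, and on the symmetry of the first
amplitude instability \cite{DHuys}. Choe {\it et al.} \cite{Choe} proved
stability at any delay when a coupling phase is tuned so that the characteristic
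equation factorizes. Otherwise the master stability function is in general
evaluated numerically \cite{Choe,BMM}. At large delay there is an asymptotic
theory \cite{WY}. Kantner, Sch\"oll and Yanchuk \cite{KSY} applied it to a
directed lattice whose characteristic equation contains that of the ring. They
obtained a stability condition for the part of the spectrum near zero, and noted
that waves of higher amplitude tend to be more stable. To our knowledge, it has
remained open whether the ring has any stable pattern at a general parameter
point outside the death islands.

We prove that it always has one, namely the plane wave of largest amplitude. The
closest precedent is the finding of Levine {\it et al.} \cite{Levine} that the
maximum gain mode of a single diode laser with feedback is stable. On a ring one
must also control all spatial sidebands, and for odd $N$ the wave in question can
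be a traveling one. Our proof uses a frequency dependent multiplier, an idea
borrowed from absolute stability theory \cite{Popov}. We also show that the
independence of even $N$ found in Ref.~\cite{DSJ} extends from the death islands
to the stability boundary of the in-phase and anti-phase states of positive gain.

Section~\ref{SEC:model} gives the model, and Sec.~\ref{SEC:disp} identifies the
wave of largest amplitude. Section~\ref{SEC:stab} proves its stability and then
treats the other waves. Section~\ref{SEC:death} combines this with the stability
of the origin to give the dichotomy, and Sec.~\ref{SEC:con} discusses its scope.

\section{Model equations}
\label{SEC:model}

The model of Ref.~\cite{DSJ} is
\begin{equation}
\dot\psi_j=(1+i\omega_0-|\psi_j|^2)\psi_j
+K[\psi_{j+1}(t-\tau)+\psi_{j-1}(t-\tau)-2\psi_j(t)],
\label{ring}
\end{equation}
with $j$ taken modulo $N\ge2$, $K>0$, $\tau\ge0$ and $\omega_0$ real.

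We call a plane wave {\it stable} if all its characteristic roots have negative
real part, apart from one simple zero root due to the phase symmetry. It is then
orbitally exponentially stable under the nonlinear equations \cite{HVL}. We call
it {\it unstable} if some root has positive real part. In all the characteristic
equations below, the roots with nonnegative real part are bounded uniformly in
the delay. By Rouch\'e's theorem, a change of the delay can therefore alter the
number of roots in the right half plane only through a crossing of the imaginary
axis.

\section{Dispersion relation and the strongest plane wave}
\label{SEC:disp}

A plane wave $\psi_j=Re^{i(jk+\omega t)}$, with $k$ a multiple of $2\pi/N$, obeys
\cite{DSJ}
\begin{gather}
\omega=\omega_0-2K\cos k\,\sin\omega\tau, \label{freq}\\
R^2=1-2K+\gamma,\qquad \gamma=2K\cos k\,\cos\omega\tau. \label{amp}
\end{gather}
We call any solution $(k,\omega)$ of (\ref{freq}) a {\it mode} and $\gamma$ its
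{\it gain}. A mode is an actual wave if $\gamma>2K-1$.

Put $B=2K|\cos k|$. A mode of positive gain has $\omega\tau=\theta+n\pi$ with
$|\theta|<\pi/2$, where $n$ is even if $\cos k>0$ and odd if $\cos k<0$. Then
\begin{equation}
\gamma=B\cos\theta,\qquad \theta+B\tau\sin\theta=\omega_0\tau-n\pi .
\label{kepler}
\end{equation}
Conversely, each such pair $(\theta,n)$ gives the mode
$\omega=\omega_0-B\sin\theta$. The function $\theta+B\tau\sin\theta$ is odd and
increasing, so at fixed $k$ the gain is largest when $|\omega_0\tau-n\pi|$ is
smallest. Let $\delta\in[0,\pi]$ be the distance from $\omega_0\tau$ to the
nearest multiple of $2\pi$. The smallest value is then $\delta$ for even $n$ and
$\pi-\delta$ for odd $n$.

Define the continuous function
\begin{equation}
\Gamma(B,\delta)=B\cos\vartheta,\qquad
\vartheta+B\tau\sin\vartheta=\min(\delta,\ \pi/2+B\tau),\qquad
0\le\vartheta\le\pi/2 .
\end{equation}
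It gives the largest gain at fixed $k$ if a positive gain is available, and zero
otherwise. For $0<\gamma\le B$,
\begin{equation}
\Gamma(B,\delta)\le\gamma\iff
\arccos(\gamma/B)+\tau\sqrt{B^2-\gamma^2}\le\delta ,
\label{equiv}
\end{equation}
with equality on one side exactly when it holds on the other. Hence $\Gamma$
increases strictly with $B$ wherever it is positive.

Let $c_N=1$ for even $N$ and $c_N=\cos(\pi/N)$ for odd $N$, so that the extreme
values of $\cos k$ are $1$ and $-c_N$. The largest gain $\gamma_N$ of all modes is
attained only at these extremes. It and the corresponding value $G_N$ of $R^2$
are
\begin{equation}
\gamma_N=\max\{\Gamma(2K,\delta),\ \Gamma(2Kc_N,\pi-\delta)\},\qquad
G_N=1-2K+\gamma_N .
\label{GN}
\end{equation}
Here $\gamma_N>0$. Indeed both entries could vanish only for $\tau=0$ and
$\delta=\pi/2$, whereas $\tau=0$ gives $\delta=0$. Plane waves thus exist exactly
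when $G_N>0$. We call those with $R^2=G_N$ the {\it strongest} waves.

We need two properties of a strongest wave. Put $d=c_N$ if its $\cos k$ is $1$,
and $d=1/c_N$ if its $\cos k$ is $-c_N$. First, every wave number $k'$ of the ring
satisfies
\begin{equation}
-d\le\cos k'/\cos k\le1 .
\label{range}
\end{equation}
Second, the gain at the opposite extreme, where $B$ is replaced by $dB$, does not
exceed $\gamma$. If $d\ge\cos\theta$, we apply (\ref{equiv}) to that extreme and
add the absolute value of the second equation in (\ref{kepler}). The two right
hand sides sum to $\pi$, and we obtain
\begin{equation}
|\theta|+\theta'+\gamma\tau(\tan|\theta|+\tan\theta')\le\pi,\qquad
\theta'=\arccos\frac{\cos\theta}{d}.
\label{key}
\end{equation}
If $d<\cos\theta$, we increase $d$ to $\cos\theta$. This preserves (\ref{range}),
and (\ref{key}) then follows from (\ref{kepler}) alone because $\theta'=0$.

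\section{Stability of phaselocked solutions}
\label{SEC:stab}

Consider any wave with $\cos k\ne0$. Let $(\kappa,\theta)$ equal
$(k,\omega\tau)$ modulo $2\pi$ if $\cos k>0$, and $(k-\pi,\omega\tau-\pi)$ if
$\cos k<0$. Then $|\kappa|<\pi/2$, and $\theta$ agrees with its earlier
definition when the gain is positive. We write
\[
C=\cos\theta,\quad S=\sin\theta,\quad b=\tan\kappa,\quad
\rho=R^2/B,\quad T=B\tau .
\]
A perturbation $\psi_j=Re^{i(jk+\omega t)}(1+\epsilon_j)$ obeys, to first order,
\[
\dot\epsilon_j=-R^2(\epsilon_j+\bar\epsilon_j)
+Ke^{-i\omega\tau}\sum_\pm e^{\pm ik}[\epsilon_{j\pm1}(t-\tau)-\epsilon_j(t)] .
\]
In this equation and its conjugate we seek solutions proportional to
$e^{B\lambda t+ijq}$, with $q$ a multiple of $2\pi/N$. The characteristic equation
of Ref.~\cite{DSJ} then takes the form
\begin{equation}
F\equiv Z_+Z_-+\rho(Z_++Z_-)=0,\qquad
Z_\pm=\lambda+e^{\pm i\theta}(1-p_\pm E),\qquad E=e^{-\lambda T},
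\label{char}
\end{equation}
where $p_\pm=\cos(k\mp q)/\cos k=\cos q\pm b\sin q$. Reversing the sign of
$\theta$ exchanges $p_+$ and $p_-$, and so does conjugating the equation.

A second form will also be useful. Writing $Z_\pm=\lambda+X\pm iY$ gives
\begin{equation}
\begin{gathered}
F=(\lambda+\rho+X)^2+Y^2-\rho^2,\\
X=C(1-E\cos q)-iSbE\sin q,\qquad Y=S(1-E\cos q)+iCbE\sin q .
\end{gathered}
\label{XY}
\end{equation}
Let subscripts $r$ and $i$ denote real and imaginary parts, and put
$h=\lambda_r+\rho+X_r$. For $h\ne0$, the equation $F=0$ is equivalent to
\begin{equation}
h(\lambda_i+X_i)=-Y_rY_i,\qquad
\frac{Y_i^2}{h^2}+\frac{\rho^2}{h^2+Y_r^2}=1 .
\label{parts}
\end{equation}

\subsection{The strongest wave}
\label{SEC:strong}

The proof rests on the following test.

{\it Half plane test.} Suppose that $Z_+$ and $Z_-$ are not both zero and that,
for some real $m$,
\begin{equation}
\re Z_\pm+m\im Z_\pm\ge0\quad\text{for both signs.}
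\label{test}
\end{equation}
Then $F\ne0$.

This is clear if one of $Z_\pm$ is zero. Otherwise $F=0$ would give
$1/Z_++1/Z_-=-1/\rho$. After multiplication by $1+im$, the left side has
nonnegative real part by (\ref{test}), while the right side has real part
$-1/\rho$.

Now let $C>0$ and $p_\pm\le1$. If $T=0$ and $\re\lambda\ge0$, or if $\lambda=0$ and
$T$ is arbitrary, then $\re Z_\pm=\re\lambda+C(1-p_\pm)\ge0$. The test with $m=0$
shows that the only root in these two situations is $\lambda=0$ with
$p_+=p_-=1$, that is, $q=0$. This root is simple, because
$F'(0)=2\rho(1+CT)>0$. To prove stability it is therefore enough to exclude
nonzero imaginary roots while $T$ grows from zero to its actual value, with
$\theta$, $\rho$ and $p_\pm$ held fixed.

For a strongest wave we may take $0\le\theta<\pi/2$. Put
\[
x=\tan\theta,\qquad y=\tan\theta',\qquad L=CT,\qquad \phi_1=\pi-\theta-\theta' .
\]
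At the actual value of $T$ we have $L=\gamma\tau$. By (\ref{range}) and
(\ref{key}), the relations
\begin{equation}
-d\le p_\pm\le1,\qquad d/C=\sqrt{1+y^2},\qquad L(x+y)\le\phi_1
\label{hyp}
\end{equation}
therefore hold at that value and at all smaller ones. Let $L>0$ and
$\lambda=iC\nu$. By conjugation we may assume $\nu>0$. With $\phi=\nu L$, we must
verify the test for
\begin{equation}
z_\pm=Z_\pm/C=i\nu+(1\pm ix)(1-p_\pm e^{-i\phi}).
\end{equation}

{\it Case (i): $d\le1$ and $p_+=p_-=p$.} This covers $k=0$ and $k=\pi$. Write
$1-pe^{-i\phi}=u_r+iu_i$. Since $|p|\le1$, either $u_r>0$ or $u_r=u_i=0$. We have
\[
\re z_\pm=u_r\mp xu_i,\qquad \im z_\pm=\nu+u_i\pm xu_r ,
\]
so $z_++z_-\ne0$. If both real parts are nonnegative, we take $m=0$.

If $\re z_+<0$, then $u_i>0$ and we take $m=(xu_i-u_r)/(u_i+xu_r)>0$. The two
values of $\re z_\pm+m\im z_\pm$ are $m\nu$ and
$m\nu+2x(u_r^2+u_i^2)/(u_i+xu_r)$. Both are positive.

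If $\re z_-<0$, write $z_-=1+i(\nu-x)-\zeta$ with
$\zeta=(p/C)e^{-i(\theta+\phi)}$, so that $\re\zeta>1$. For $p<0$ this forces
$|\im\zeta|<y$ and $\cos(\theta+\phi)<-\cos\theta'$. Hence $\phi>\phi_1$, and
$\nu>x+y$ by (\ref{hyp}). For $p>0$ it forces $|\im\zeta|<x$ and
$\cos(\theta+\phi)>\cos\theta$. Hence $\phi>2(\pi-\theta)\ge2Lx$, and $\nu>2x$.
In both cases $\im z_+\ge\im z_->0$, and any large $m$ will do.

{\it Case (ii): $d\ge1$ and $p_\pm$ are not both equal to $-d$.} This covers the
traveling waves $k=\pi\pm\pi/N$ of an odd ring, for which
$p_++p_-=2\cos q>-2d$. Here $y\ge x$. We first increase $d$, and $\theta'$ with
it, until
\begin{equation}
L(x+y)=\phi_1 .
\label{crit}
\end{equation}
This is possible because $y\to\infty$ as $d\to\infty$, and it preserves all the
hypotheses. Afterwards $y>0$ and $0<\phi_1<\pi$.

For $\nu>x+y$ we take $m=y$. Since $|(1\pm ix)p_\pm|\le\sqrt{1+y^2}$,
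\[
\re z_\pm+y\im z_\pm\ge1+y(\nu\pm x)-(1+y^2)>0 .
\]

For $\nu\le x+y$ we have $0<\phi\le\phi_1$, and we take $m=Ly/(1+L)$. Put
\[
\ell(z)=(1+L)\re z+Ly\im z .
\]
We show that $\ell(z_\pm)>0$ at $p_\pm=1$ and $\ell(z_\pm)\ge0$ at $p_\pm=-d$.
Since $\ell(z_\pm)$ is affine in $p_\pm$, both actual values are then nonnegative
and at least one is positive, as the test requires.

At $p_+=1$, direct substitution gives
\[
\ell(z_+)=(1+L+Lxy)(1-\cos\phi)+(y\phi-x\sin\phi)+L(y-x)\sin\phi>0 .
\]
At $p_-=1$, we have $\re z_-=1-\cos\phi+x\sin\phi>0$. Also
\[
\im z_-=\nu+[1-x\tan(\phi/2)]\sin\phi>0,
\]
because $\phi\le\pi-2\theta$. So $\ell(z_-)>0$.

At $p_-=-d$, put $\sigma=\phi_1-\phi$. By (\ref{crit}),
$z_-=(1+iy)(1-e^{i\sigma})-i\sigma/L$, and so
\[
\ell(z_-)=w(\sigma)\equiv(1+L+Ly^2)(1-\cos\sigma)-y(\sigma-\sin\sigma).
\]
The derivative $w'=[1+L+Ly^2-y\tan(\sigma/2)]\sin\sigma$ changes sign at most once
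on $(0,\pi)$, from positive to negative. The minimum of $w$ on $[0,\phi_1]$ is
therefore at an endpoint. At one end $w(0)=0$. At the other end $\phi=0$ and
$z_-=(1+d)(1-ix)$, so
\[
w(\phi_1)=(1+d)[1-L(xy-1)]=(1+d)(1-\phi_1\cot\phi_1)>0 .
\]
Here we used (\ref{crit}) and $\cot\phi_1=(xy-1)/(x+y)$. Thus $w\ge0$.

Finally, at $p_+=-d$ the number $z_+$ exceeds the preceding $z_-$ by
$2ix(1+de^{-i\phi})$. Hence
\[
\ell(z_+)=w(\sigma)+2x[Ly+d\sin\phi+Ld(\sin\phi+y\cos\phi)]\ge0 ,
\]
because $\sin\phi+y\cos\phi=\sin(\phi+\theta')/\cos\theta'$ and
$\phi+\theta'\le\pi$.

No nonzero imaginary root can occur in either case, and we have proved the
following.

\medskip\noindent{\bf Result 1.} {\it For all $N\ge2$, $K>0$, $\tau\ge0$ and
$\omega_0$ such that $G_N>0$, every strongest wave is stable.}

\subsection{In-phase and anti-phase patterns}
\label{SEC:inphase}

We now take any wave with $k=0$ or $k=\pi$ and positive gain, not necessarily a
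strongest one. Then $C>0$, $X=Cu$ and $Y=Su$, where $u=1-pE$ and $p=\cos q$. As
shown above, stability holds at $T=0$ and can be lost only through a root
$\lambda=i\Omega$ with $\Omega>0$.

At such a root $u\ne0$, since $u=0$ gives $F=\lambda(\lambda+2\rho)$. We write
$u=\xi-i\eta$, where $\xi>0$, and $D=\rho^2+2\rho C\xi+\xi^2$. Equations
(\ref{parts}) become
\begin{equation}
\Omega=\eta\,\frac{\rho C+\xi}{\rho+C\xi},\qquad
S^2\eta^2=2\rho C\xi+C^2\xi^2+\frac{\rho^2S^2\xi^2}{D}.
\label{neutral}
\end{equation}
The requirement $|p|\le1$ reads $\eta^2\le2\xi-\xi^2$, and hence
\begin{equation}
M(\xi)\equiv\xi\,(1+\rho^2S^2/D)\le2(S^2-\rho C).
\label{M}
\end{equation}
There is no solution if $\rho C\ge S^2$.

Suppose that $\rho C<S^2$. Since $D\ge2\rho\xi$, we have
$M'=1+\rho^2S^2(\rho^2-\xi^2)/D^2\ge3/4$. Equality in (\ref{M}) is thus a cubic
equation with exactly one positive root $\xi_*$. This root is less than $2$ and
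corresponds to $|p|=1$. The allowed range is $0<\xi\le\xi_*$.

Along the curve (\ref{neutral}), $\eta$ and $\Omega$ are positive and increase
with $\xi$, while $\eta/\xi$ decreases. Therefore $(\xi-1)/\eta$ increases, and
the angle $\chi=\arg(\xi-1+i\eta)\in(0,\pi)$ decreases. The relation
$pe^{-i\Omega T}=1-\xi+i\eta$ gives $\Omega T=\chi$ for $p<0$ and
$\Omega T=\chi+\pi$ for $p>0$, modulo $2\pi$. The smallest possible $T$ is
consequently attained at $\xi=\xi_*$ and $p=-1$, and nowhere else. It equals
\begin{equation}
T_c=\frac{\rho+C\xi_*}{\rho C+\xi_*}\;
\frac{\arccos(\xi_*-1)}{\sqrt{\xi_*(2-\xi_*)}} .
\label{Tc}
\end{equation}

It remains to show that stability is not regained at $p=-1$. Every crossing there
has $\xi=\xi_*$. Near a crossing we write (\ref{XY}) as $\lambda=\Lambda(u)$, with
$\Lambda=-\rho-Cu+\sqrt{\rho^2-S^2u^2}$. This function is analytic there, since the
square root has real part $h>0$.

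Let $u=1+e^{-i\chi}$ move on its circle and put $g=\re\Lambda$. By (\ref{parts}),
\[
J(g,\xi)\equiv1-\frac{S^2(2\xi-\xi^2)}{h^2}-\frac{\rho^2}{h^2+S^2\xi^2}=0,
\qquad h=\rho+C\xi+g .
\]
Clearly $\partial_gJ>0$. Since $h^2J(0,\xi)=\xi[M(\xi)-M(\xi_*)]$, also
$\partial_\xi J>0$ at the crossing. Thus $dg/d\xi<0$, and $dg/d\chi>0$ because
$\xi=1+\cos\chi$. With $A=\Lambda'(u)e^{-i\chi}$ this says that $\im A>0$. In
particular $1+TA\ne0$, so the root is simple. Differentiating
$\lambda=\Lambda(1+e^{-\lambda T})$ gives
\[
\re\Big(\frac{d\lambda}{dT}\Big)^{-1}
=\re\Big(-\frac1{A\lambda}-\frac T\lambda\Big)=\frac{\im A}{\Omega|A|^2}>0 .
\]
All crossings are to the right. The value $p=-1$ occurs exactly when $N$ is even,
and it is approached as odd $N$ grows. We conclude as follows.

\medskip\noindent{\bf Result 2.} {\it Consider an in-phase or anti-phase wave of
positive gain. If $\rho C\ge S^2$, it is stable. If $\rho C<S^2$ and $N$ is even,
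it is stable for $2K\tau<T_c$ and unstable for $2K\tau>T_c$, with $T_c$ given by
(\ref{Tc}) independently of $N$. If $\rho C<S^2$ and $N$ is odd, the in-phase wave
is stable for $2K\tau\le T_c$, and for $2K\tau>T_c$ it is unstable once $N$ is
large enough.}

\medskip
Here $\rho$ and $\theta$ are those of the wave at the given parameters. For
$N=2$, the fact that the instability starts with the antisymmetric perturbation is
due to D'Huys {\it et al.} \cite{DHuys}.

\subsection{Other phaselocked patterns}
\label{SEC:other}

\subsubsection{Stability at every delay}

Let $\Delta_\pm=\omega\tau\pm k$ be the phase lags on the two links into an
oscillator, and define $f(\Delta)=1+\sec\Delta-2\cos\Delta$. Consider the
condition
\begin{equation}
\cos\Delta_\pm>0,\qquad f(\Delta_+)+f(\Delta_-)\le1/K .
\label{star}
\end{equation}
Its strict form is a rewriting of the curvature condition found in
Ref.~\cite{KSY} for the large delay spectrum near $\lambda=0$. We show that it
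controls the whole spectrum at every delay.

Put $\alpha_\pm=\cos\Delta_\pm/(2\cos\kappa)$,
$\beta_\pm=\sin\Delta_\pm/(2\cos\kappa)$ and $E_\pm=Ee^{\mp iq}$. Then
\[
X=\sum_\pm\alpha_\pm(1-E_\pm),\qquad Y=\sum_\pm\beta_\pm(1-E_\pm).
\]
By (\ref{amp}), condition (\ref{star}) says that $\alpha_\pm>0$ and
$\sum\beta_\pm^2/\alpha_\pm\le\rho$. At a root with $\lambda_r\ge0$ we have
$|E_\pm|\le1$, and so $(\im E_\pm)^2\le2\re(1-E_\pm)$. The Cauchy-Schwarz
inequality gives $Y_i^2\le2\rho X_r$. Now (\ref{parts}) implies
\begin{equation}
(\lambda_r+\rho+X_r)^2\le\rho^2+Y_i^2\le\rho^2+2\rho X_r .
\label{energy}
\end{equation}
Hence $X_r=0$, so $E_\pm=1$ and $X=Y=0$. It follows that $\lambda=0$ and $q=0$,
which is the simple phase root.

For the converse we follow the large delay method of Refs.~\cite{WY,KSY}. Regard
$F=F(\lambda,E)$ as a polynomial in two independent variables, and set
$E_\pm=e^{-i\varepsilon v_\pm}$ with real $v_\pm$. Its small root
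$\lambda=-X-Y^2/(2\rho)+O(\varepsilon^4)$ has real part
\[
\frac{\varepsilon^2}{2}\Big[\frac1\rho\Big(\sum\beta_\pm v_\pm\Big)^2
-\sum\alpha_\pm v_\pm^2\Big]+O(\varepsilon^3).
\]
If (\ref{star}) fails, the bracket can be made positive. When one of $\alpha_\pm$
is nonpositive, we take only that component of $v$ to be nonzero. Otherwise we
take $v_\pm=\beta_\pm/\alpha_\pm$. After a small perturbation we have a zero with
$\lambda_r>0$, $|E|<1$ and $p_+p_-\ne0$.

Keep $q$ fixed and follow this zero as $E$ moves radially to $0$. If it ends in
the open right half plane, then (\ref{char}) has a root nearby for large $T$.
Otherwise we meet a zero $(i\Omega,E_1)$ with $|E_1|<1$. The polynomial is
quadratic in $E$ with leading coefficient $p_+p_-$, and $F(\lambda,0)$ has only two
zeros, so a small change of $\Omega$ ensures $E_1\ne0$.

Let $\Omega_T$ be the multiple of $2\pi/T$ nearest to $\Omega$, and put
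$\lambda=i\Omega_T+z/T$. As $T\to\infty$, the characteristic function tends
locally uniformly to $F(i\Omega,e^{-z})$. This limit has an isolated zero at
$z=-\log E_1$, whose real part is positive. Hurwitz's theorem gives a growing
root. Both arguments remain valid when $q$, $\kappa$ and $\theta$ merely converge
to the chosen values, so they apply to large finite rings.

\medskip\noindent{\bf Result 3.} {\it A wave satisfying (\ref{star}) is stable for
every $N$ and $\tau$. At fixed $K$, waves with $\cos k\ne0$ that violate
(\ref{star}) are unstable once $N$ and $\tau$ are large enough, locally uniformly
in $(k,\omega\tau\bmod2\pi)$.}

\medskip
The number of waves is known to grow linearly with the delay \cite{KSY}. We can
now count the stable ones. At fixed $k$, the modes correspond to the solutions of
$\Theta+2K\tau\cos k\sin\Theta=\omega_0\tau$ modulo $2\pi$, where
$\Theta=\omega\tau$. An interval of $\Theta$ contains
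$(K\tau/\pi)\int|\cos k\cos\Theta|\,d\Theta+O(1)$ of them. We sum over $k$ and
change variables to $\Delta_\pm$. Since the boundaries of the regions involved
have zero area, the number $\mathcal N$ of stable waves obeys
\begin{equation}
\lim_{N,\tau\to\infty}\frac{\mathcal N}{N\tau}
=\frac K{4\pi^2}\iint(\cos\Delta_++\cos\Delta_-)\,d\Delta_+d\Delta_- ,
\end{equation}
where the integral is over the part of $(-\pi/2,\pi/2)^2$ satisfying (\ref{star}).

Since $f=3\Delta^2/2+O(\Delta^4)$, this limit tends to $1/(3\pi)$ as
$K\to\infty$. The same integral over the existence region
$\sum(1-\cos\Delta_\pm)<1/K$ tends to $1/\pi$. In these limits one third of all
waves are stable.

\subsubsection{Wave numbers that a delay can stabilize}

We say that a wave is stable on the infinite chain if the definition of
Sec.~\ref{SEC:model} holds with all real $q$ admitted. Suppose this is so and
$b\ne0$. At $q=0$ the function $F$ is real for real $\lambda$, and it is positive
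for large positive $\lambda$. Stability therefore requires
$F'(0)=2\rho(1+CT)>0$. Expanding the phase root in (\ref{XY}) gives
\begin{equation}
\begin{gathered}
\lambda=\frac{iSb}{1+CT}\,q-\frac{Q}{2(1+CT)^3}\,q^2+O(q^3),\\
Q=C(1+CT)^2-b^2\Big[S^2T(2+CT)+\frac{(T+C)^2}\rho\Big].
\end{gathered}
\label{eckhaus}
\end{equation}
So $Q\ge0$. This excludes $C\le0$, because $C=0$ can occur only with $T>0$. Since
$T+C\ge C(1+CT)$, it also gives $\rho\ge Cb^2$, that is,
\[
\frac1{2K}\ge1-C\,\frac{\cos2\kappa}{\cos\kappa}.
\]
If $\cos2\kappa<0$, this implies $K<1/2$. Otherwise the right side is at least
$f(\kappa)$, and so $2Kf(\kappa)\le1$.

Each of these two conditions is also sufficient for a suitable delay. If
$2Kf(\kappa)\le1$, which includes the case $b=0$, then (\ref{star}) holds at
$\theta=0$. If $K<1/2$, we choose $C>0$ so small that $\rho>Cb^2$. At $T=0$ we have
$X_r=C(1-\cos q)$ and $Y_i=Cb\sin q$, so (\ref{energy}) again gives stability, and
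$Q>0$. Stability persists for small $T>0$, by (\ref{eckhaus}) for the phase root
near $q=0$ and by compactness for all other roots. In both cases the chosen
$\theta$ and $T>0$ are realized by taking $\omega_0$ from (\ref{kepler}).

\medskip\noindent{\bf Result 4.} {\it A wave number with $\cos k\ne0$ carries a
stable wave on the infinite chain, for some $\tau$ and $\omega_0$, if and only if
$K<1/2$ or $2Kf(\kappa)\le1$.}

\medskip
The curve $K=1/[2f(k)]$ is the undelayed stability boundary $K^\star$ of
Ref.~\cite{DSJ}. For $K\ge1/2$, delay thus adds a copy of the undelayed band
centered at $k=\pi$, and it cannot widen either band.

\section{Amplitude death for finite time delay}
\label{SEC:death}

The characteristic equations of the origin, in the original time unit, are
\[
\lambda+2K-1-i\omega_0=2K\cos k\;e^{-\lambda\tau}.
\]
Compare the real and imaginary parts with (\ref{freq}) and (\ref{amp}). The number
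$\lambda=s+i\omega$ is a root exactly when $(k,\omega)$ is a mode of the ring with
coupling $Ke^{-s\tau}$ and has gain $s+2K-1$. By Sec.~\ref{SEC:disp}, $\gamma_N$ is
a continuous nondecreasing function of the coupling. The largest real part of any
root is therefore the unique solution $s$ of
\[
s+2K-1=\gamma_N(Ke^{-s\tau}).
\]
The left side increases with $s$ and the right side does not, so this solution
has the sign of $G_N$. Together with Result 1 this gives our main conclusion.

\medskip\noindent{\bf Result 5 (the dichotomy).} {\it Let $N\ge2$, $K>0$,
$\tau\ge0$ and $\omega_0$ be arbitrary, and let $G_N$ be given by (\ref{GN}). If
$G_N<0$, the origin is locally exponentially stable and there is no plane wave. If
$G_N>0$, the origin is unstable and the ring has an orbitally exponentially stable
plane wave of amplitude $\sqrt{G_N}$. The remaining set $G_N=0$ is exactly where
the rightmost roots of the origin lie on the imaginary axis.}

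\medskip
The function $G_N$ depends on $N$ only through $c_N$, and it is nondecreasing in
$c_N$. This recovers the known ordering of the death islands \cite{DSJ,ZZZ}.

For even $N$ the dichotomy is especially simple. Let $n\pi$ be a multiple of $\pi$
nearest to $\omega_0\tau$, and solve
\[
\vartheta+2K\tau\sin\vartheta=|\omega_0\tau-n\pi|,\qquad 0\le\vartheta\le\pi/2 .
\]
Then $G_N=1-4K\sin^2(\vartheta/2)$. Where this is positive, the strongest wave is
in-phase for even $n$ and anti-phase for odd $n$. For odd $N$, it is the in-phase
wave or one of the two traveling waves $k=\pi\pm\pi/N$, according to which entry of
(\ref{GN}) is larger.

The proofs extend beyond rings. Replace the coupling in (\ref{ring}) by
$2K\sum_lP_{jl}[\psi_l(t-\tau)-\psi_j(t)]$, where $P$ is the row normalized weight
matrix of a finite connected undirected graph with positive edge weights and no
loops.

If the graph is bipartite, $P$ is diagonalizable and its spectrum is symmetric
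and lies in $[-1,1]$. The eigenvalues $\pm1$ are simple, and their eigenvectors
have entries $\pm1$. The in-phase and anti-phase states obey (\ref{char}) with
$p_+=p_-$ running over this spectrum. The even $N$ statements of Results 2 and 5
therefore hold for these states on every such graph.

If instead the graph is a periodic lattice with translation invariant weights, of
any dimension and range, then $\cos k$ is replaced by the real eigenvalue $\mu(k)$
of $P$, and $c_N$ by $-\min\mu$. Cases (i) and (ii) of Sec.~\ref{SEC:strong} cover
every pair $p_\pm=\mu(k\mp q)/\mu(k)$ except possibly $p_+=p_-=-d$. That pair is a
limit of covered pairs. A strongest wave thus has no growing perturbation on any
such lattice, although additional neutral ones are not excluded.

\section{Discussion and conclusions}
\label{SEC:con}

We have shown that the stability problems for amplitude death and for
phaselocking, treated separately in Ref.~\cite{DSJ}, are governed by the same
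function $G_N$. Whenever the origin is linearly unstable, the wave of largest
amplitude is stable, however large the delay and however far the parameters are
from a death island. The reason is that having the largest gain imposes the bound
(\ref{key}) on the delay, and this bound keeps both sidebands of every
perturbation in one half plane. For an array of sources modeled by (\ref{ring}),
the plane wave of greatest power is therefore always a stable operating state.

The other results describe what happens to the weaker waves. The in-phase and
anti-phase branches of positive gain have one explicit threshold, shared by all
even rings. Condition (\ref{star}) gives stability at every delay and cannot be
relaxed. For $K\ge1/2$, the enlargement of the range of stable patterns on the
infinite chain amounts exactly to a second copy of the undelayed band.

All our stability statements are local, and they do not exclude coexisting
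attractors. We have not classified every weaker wave that violates (\ref{star})
at finite $N$ and intermediate delay. The proofs also use the reality of the cubic
coefficient in (\ref{ring}). How much amplitude dependence of the frequency the
dichotomy can tolerate remains open.

\end{document}
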